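\documentclass{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\epsilon}
\newcommand{\cl}{\overline}
\newcommand{\ti}{\textit}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Spheres without fat cubes or quasisymmetric disks]{Linearly locally contractible spheres without fat cubes or quasisymmetric disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

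\begin{abstract}
K.~Kinneberg proved that every ball in a doubling, linearly locally contractible surface contains a continuous image of the square with well-separated opposite sides, and he asked about cubes in higher dimensions. We answer this question and find the exact threshold: for $n\geq 3$, such cubes exist in every Ahlfors $Q$-regular, linearly locally contractible $n$-sphere if $Q=n$, and there is a counterexample for each $Q>n$. We also construct an Ahlfors $n$-regular, linearly locally contractible $n$-sphere that contains no quasisymmetric $2$-disk and in which no Jordan curve bounds a Lipschitz disk.
\end{abstract}

\maketitle

\section{Introduction}

A metric space is \ti{linearly locally contractible} if there is $\lambda\geq1$ such that each ball $B(x,r)$ with $r\leq (\diam X)/\lambda$ contracts to a point inside $B(x,\lambda r)$. Together with the doubling condition, this is the standard hypothesis under which a metric manifold is expected to resemble Euclidean space. The main evidence is a theorem of S.~Semmes.

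\begin{theorem}[{\cite[Theorem 1.29(a)]{Sem}}]\label{semmes}
Let $X$ be a closed, connected, orientable $n$-manifold with a doubling, linearly locally contractible metric. There is $C$ such that, for all $x\in X$ and $0<r\leq\diam X$, some $C/r$-Lipschitz map $X\to\Sp^n$ of non-zero degree is constant outside $B(x,r/2)$.
\end{theorem}

In particular, the Hausdorff content of balls satisfies
\begin{equation}\label{content}
\Ha_n^\infty(B(x,r))\geq cr^n .
\end{equation}

Kinneberg \cite{Kin} proposed a dual theory, based on maps \ti{into} $X$. Write $F_i,F_i'$ for the opposite faces of $[0,1]^n$, and for continuous $u\colon[0,1]^n\to X$ put
$$\sep(u)=\min_i\dist(u(F_i),u(F_i')).$$
The space $X$ \ti{admits fat $n$-cubes} if there is $\lambda$ such that each ball $B(x,r)$, $0<r\leq\diam X$, contains the image of a map $u$ with $\sep(u)\geq r/\lambda$. Kinneberg's length-volume inequality shows that this implies \eqref{content}. He proved that closed, doubling, linearly locally contractible manifolds of dimension at least two admit fat squares \cite[Corollary 5.7]{Kin}, and posed the extension to higher dimensions as an open problem. Our first two theorems solve it.

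\begin{theorem}\label{nocubes}
For every $n\geq3$ and $Q>n$ there is an Ahlfors $Q$-regular, linearly locally contractible metric on $\Sp^n$ that does not admit fat $n$-cubes.
\end{theorem}

\begin{theorem}\label{cubes}
Let $X$ be a closed, connected, orientable $n$-manifold with a linearly locally contractible metric of Assouad dimension $n$. Then $X$ admits fat $n$-cubes. This applies, in particular, if $X$ is Ahlfors $n$-regular.
\end{theorem}

Fat squares are built from quasiarcs. By a theorem of P.~Tukia \cite{Tuk,Mac08}, any two points of a complete, doubling, linearly connected space are joined by a quasisymmetric image of an interval. This is a key step in the construction of quasi-hyperbolic planes in hyperbolic groups by M.~Bonk and B.~Kleiner \cite{BK05}. It is natural to look for a two-dimensional version, at least in Ahlfors $n$-regular, linearly locally contractible $n$-spheres. These spaces support a $1$-Poincar\'e inequality \cite{Sem} and are rectifiable \cite{BMW}, and for $n=2$ they are quasisymmetric to the round sphere \cite{BK02}. We show that for $n\geq 3$ they need not contain a single good disk.

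Let $D$ be the closed unit disk. A set has \ti{bounded turning} if there is $\lambda$ such that any two of its points $x,y$ lie in a subcontinuum of diameter at most $\lambda d(x,y)$. Every quasisymmetric image of $D$ has this property.

\begin{theorem}\label{nodisks}
For every $n\geq3$ there is an Ahlfors $n$-regular, linearly locally contractible metric $d$ on $\Sp^n$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] No subset homeomorphic to $D$ has bounded turning. In particular, $D$ does not embed quasisymmetrically in $(\Sp^n,d)$.
\item[\textup{(ii)}] No Lipschitz map $D\to(\Sp^n,d)$ is injective on $\partial D$.
\end{enumerate}
\end{theorem}

All metrics in these statements induce the manifold topology.

Let us describe the closest earlier work. Semmes \cite{SemG} turned classical decomposition spaces into metric spaces with good geometry but no quasisymmetric parametrization. His method was developed in \cite{HW,PW,PV}, using intersection counts that go back to M.~Freedman and R.~Skora \cite{FS}. Those results obstruct parametrizations of the space or of its open subsets, whereas Theorem \ref{nodisks} excludes all two-dimensional disks. The topological model for our examples is the ``ghastly'' generalized manifold of R.~Daverman and J.~Walsh \cite{DW}, in which ramified wild sets are dense and no $2$-disk embeds. That space is not a manifold, and its construction comes with no metric bounds. We also use the necklaces of W.~Blankinship \cite{Bla} and, as in Kirby's torus trick, an immersion of a punctured manifold. The appeal to D.~Bate's theorem in the proof of Theorem \ref{cubes} follows an idea from \cite{BMW}.

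The main difficulty is in Theorem \ref{nocubes}. A fat cube encloses a ball of definite size, so an obstruction has to be present in \ti{every} small ball of a region. On the other hand, linear local contractibility forces topology to die within a bounded number of scales. We therefore need a process that passes an obstruction from one scale to all locations of the next, without any loss in the constants. We do this by stretching a thickened torus into a long neck and folding the neck along a path that visits the whole region.

Section \ref{prelim} explains how to obtain metrics from sequences of Riemannian metrics and recalls the Whitehead construction. Sections \ref{secA}, \ref{secB}, and \ref{secC} contain the proofs of Theorems \ref{nocubes}, \ref{cubes}, and \ref{nodisks}, respectively.

\section{Notation and preliminaries}\label{prelim}

We write $s\lesssim t$ if $s\leq Ct$ for a constant $C$. In Sections \ref{secA} and \ref{secC}, constants implied by $\lesssim$, and constants called \ti{uniform}, depend only on $n$ unless we say otherwise. The \ti{Assouad dimension} of a space is the infimum of the numbers $q$ for which every ball of radius $R$ is covered by $\lesssim(R/r)^q$ balls of radius $r<R$. The space is \ti{Ahlfors $Q$-regular} if balls of radius $r\leq\diam X$ have Hausdorff $Q$-measure comparable to $r^Q$.

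\subsection{Limits of Riemannian metrics}
Let $\Lambda\geq2$. A smooth Riemannian metric $g$ is \ti{$\Lambda$-bounded} if every point is the center of a chart, defined on the Euclidean ball of radius $1/\Lambda$, in which the matrix of $g$ has eigenvalues in $[1/\Lambda,\Lambda]$ and first derivatives bounded by $\Lambda$. By the transformation law for Christoffel symbols, transitions between such charts have bounded first and second derivatives. Bounds on derivatives of maps will always refer to these charts.

If $g$ is $\Lambda$-bounded, then so is $t^2g$ for $t\geq1$, and $t^2g$ is $2$-bounded once $t$ is large in terms of $n$ and $\Lambda$. Balls of a given radius have volume bounded above and below, and for some $\rho=\rho(\Lambda)>0$, balls of radius $\rho$ contract inside the concentric unit balls.

Fix a closed, connected, smooth $n$-manifold $M$ and constants $a\geq2$ and $A\geq1$. Consider Riemannian metrics $g_k$ on $M$, $k\geq0$, with distances $d_k$, balls $B_k$, and volumes $\Vol_k$, together with maps $\phi_k\colon M\to M$. We call this sequence \ti{admissible} if
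\begin{enumerate}
\item[(A1)] each $g_k$ is $\Lambda$-bounded;
\item[(A2)] $\phi_k\colon(M,g_{k+1})\to(M,g_k)$ is $1/a$-Lipschitz and is homotopic to the identity by a homotopy whose tracks have $g_k$-diameter at most $A$;
\item[(A3)] for every $t>0$ there is $k$ with $g_k\geq tg_0$.
\end{enumerate}

\begin{lemma}\label{limit}
For every admissible sequence there is a linearly locally contractible metric $d$ on $M$, inducing its topology, such that
\begin{gather}
d(x,y)\leq a^{-k}(d_k(x,y)+4A),\label{upper}\\
d(x,y)<a^{-k}\ \Longrightarrow\ d_k(x,y)<4A+1.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
The maps $\phi_k\circ\cdots\circ\phi_l$ and $\phi_k\circ\cdots\circ\phi_{l-1}$ are within $g_k$-distance $Aa^{k-l}$ of each other. So they move points by at most $2A$ and converge uniformly, as $l\to\infty$, to a map $\Phi_k=\phi_k\circ\Phi_{k+1}$. The quantity $\delta_k(x,y)=a^{-k}d_k(\Phi_kx,\Phi_ky)$ is non-decreasing in $k$. Put
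$$d=\sup_k\min\{a^{-k},\delta_k\}.$$
This is a continuous pseudometric, and $\min\{a^{-k},\delta_k\}\leq d\leq\max\{a^{-k},\delta_k\}$ for each $k$. These inequalities give \eqref{upper} and \eqref{lower}. By (A3) and \eqref{lower}, $d$ is a metric. It induces the topology of $M$ by compactness.

Fix $j$ with $a^{-j}(4A+1)<\rho$. Given a small $r$, choose $l\geq j$ with $a^{-l-1}\leq r<a^{-l}$, and let $k=l-j$. Then $B(x,r)\subset B_l(x,4A+1)$. The homotopies for $\phi_{l-1},\ldots,\phi_k$, applied in turn, deform this set into a $g_k$-ball of radius $\rho$, which contracts in a unit $g_k$-ball. By \eqref{upper}, all tracks have $d$-diameter at most a constant times $\sum_{i\geq k}a^{-i}$, hence at most a constant times $r$.
\end{proof}

\begin{lemma}\label{cover}
For an admissible sequence and $l\geq k$, each unit $g_k$-ball is covered by at most $C\sup_y\Vol_l(B_k(y,1))$ unit $g_l$-balls, where $C=C(n,\Lambda,A)$. If, for some $q$ and $C'$, each unit $g_k$-ball is covered by $C'a^{q(l-k)}$ unit $g_l$-balls whenever $l\geq k$, then each $d$-ball of radius $R$ is covered by at most $C''(R/r)^q$ balls of radius $r<R$.
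\end{lemma}

\begin{proof}
The preceding proof shows that $d_k\leq d_l+4A$. Take a maximal set in $B_k(x,1)$ that is $1$-separated for $d_l$. The $g_l$-balls of radius $1/2$ about its points are disjoint and lie in $B_k(x,4A+2)$, which is covered by a bounded number of unit $g_k$-balls. This gives the first claim. The second follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\subsection{Whitehead tori}
Let $n\geq3$, let $T=\R^{n-2}/\Z^{n-2}$, and give
$$N=D\times T\subset P=\R^2\times T$$
their flat metrics. We refer to any manifold diffeomorphic to $N$ as a \ti{solid torus}. A solid torus $V'$ in the interior of a solid torus $V$ is \ti{good} in $V$ if $V\setminus\inter V'$ is aspherical and both of its boundary components are $\pi_1$-injective. Gluing aspherical manifolds along aspherical, $\pi_1$-injective boundary components preserves asphericity, and the pieces remain $\pi_1$-injective. So goodness is transitive. If $D'\subset\inter D$ is a smooth disk, then $D'\times T$ is good in $N$.

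The Whitehead embedding of $D\times\Sp^1$ into its interior is null-homotopic, and the complement of its image is the exterior of the Whitehead link. That link is hyperbolic \cite[Chapter 3]{Thu}. Hence its exterior is aspherical, its boundary tori are $\pi_1$-injective, and
\begin{equation}\label{noannulus}
\begin{gathered}
\text{no non-contractible loop in one boundary torus}\\
\text{is freely homotopic into the other.}
\end{gathered}
\end{equation}
Let $w_i\colon N\to N$ be the Whitehead embedding on the product of $D$ with the $i$-th circle of $T$, times the identity on the other circles. It kills the $i$-th generator of $\pi_1(N)$ and fixes the others. Thus
$$w=(w_1\circ\cdots\circ w_{n-2})^3$$
is null-homotopic, and $w(N)$ is good in $N$. (The third power will matter only in Section \ref{secC}.) By homotopy extension, we may fix a smooth map
$$\kappa\colon N\to N$$
that is the identity near $\partial N$, is constant near $w(N)$, and is homotopic to the identity relative to $\partial N$.

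\section{Spheres without fat cubes}\label{secA}

A \ti{marking} of a Riemannian manifold is a finite family of disjoint isometric copies of the flat solid torus $N$. It is \ti{$\Lambda$-dense} in a set $\Omega$ if each point of $\Omega$ is within distance $\Lambda$ of one of its members. The next proposition is the heart of the construction. Its important feature is that $\Lambda_0$ does not depend on $\Lambda$.

\begin{prop}\label{step}
There is a uniform constant $\Lambda_0$ such that for every $\Lambda$ there are $C$ and $m_0$, depending only on $n$ and $\Lambda$, with the following property. Let $g$ be a $\Lambda$-bounded metric on $M$ with a marking that is $\Lambda$-dense in $\Omega\subset M$, and let $m\geq m_0$. Then there are a $\Lambda_0$-bounded metric $g^+$, a marking of $(M,g^+)$, and a map $\phi\colon M\to M$ such that
\begin{enumerate}
\item[\textup{(i)}] each member of the new marking is good in a member of the old one;
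\item[\textup{(ii)}] the new marking is $\Lambda_0$-dense in $\Omega$ with respect to $g^+$;
\item[\textup{(iii)}] $\phi\colon(M,g^+)\to(M,g)$ is $C/m$-Lipschitz and is homotopic to the identity with tracks of $g$-diameter at most $C$;
\item[\textup{(iv)}] each unit $g$-ball has $g^+$-volume at most $Cm^n$.
\end{enumerate}
\end{prop}

We begin with a way to fold a long cylinder in half without changing the metric near its boundary.

\begin{lemma}\label{fold}
Let $\B\subset\R^{n-1}$ be the closed ball of radius $3$, let $\ell\geq10$, and let $Z=\B\times[-\ell,\ell]$, with coordinates $(b,s)$. There is a uniformly bounded metric $\zeta$ on $\R^n$, Euclidean except at points of $Z$ at distance at least $1$ from $\partial Z$, such that
\begin{enumerate}
\item[\textup{(a)}] $(Z,\zeta)$ has volume $\lesssim\ell$, and each of its points is within uniform distance of $\partial\B\times[-\ell,0]$;
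\item[\textup{(b)}] the map $(b,s)\mapsto(b,|s|)$ on $\partial Z$ extends to a uniformly Lipschitz map $\pi\colon(Z,\zeta)\to\B\times[0,\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two smooth solids of revolution about the $s$-axis. The first, $W$, is the rod $\{|b|\leq1,\ |s|\leq\ell-1\}$ with rounded ends. The second, $W'$, is a thimble: the shell $\{1\leq|b|\leq2,\ 0\leq s\leq\ell\}$, rounded at the rim $s=0$ and closed by a dome at the top. The shapes of the ends do not depend on $\ell$, and both boundaries are horizontal near the axis.

Map the upper half of $\partial W$ onto the outer wall of the thimble and the lower half onto the inner wall, commuting with rotations. On the straight parts send height $s$ to height $|s|$, and on the remaining parts use maps independent of $\ell$ that are translations near the axis. Extend along normals to a collar of uniform width. The resulting map and its inverse have uniformly bounded derivatives. After narrowing the collar, it extends to a diffeomorphism $\theta\colon W\to W'$. Indeed, extend first over a neighborhood of the axis, then over the rest of a planar half-section by the smooth Schoenflies theorem, and rotate. No bounds are needed for this extension.

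Let $\zeta$ be Euclidean outside $W$, and let it be the pull-back of the Euclidean metric by $\theta$ on the part of $W$ inside the collar. Interpolate across the collar with a cut-off function. Then $\zeta$ is uniformly bounded, and $\theta$ distorts $\zeta$-lengths by a uniform factor. Every point of the thimble is close to its inner wall, so (a) follows.

Let $h$ be the height of $\theta$. It is uniformly Lipschitz for $\zeta$ and differs from $|s|$ by a uniform amount on the collar. Interpolate across the collar between $(b,|s|)$ and $(0,h)$, and compose with the nearest point projection to $\B\times[0,\ell]$. This gives $\pi$.
\end{proof}

We also need some model solid tori. Let $S$ be a circle of length $10$ and let $\Sigma=S\times T$. Fix a metric on a disk for which a collar of the boundary is isometric to $S\times[0,1]$, and call its product with $T$ the \ti{cap}. Let $N(\ell)$ be the cap with a \ti{neck} $\Sigma\times[-\ell,0]$ attached along $\Sigma\times\{-\ell\}$. Unit disks in the cylinder $S\times[-\ell,0]$, multiplied by $T$, are isometric copies of $N$ that are good in $N(\ell)$.

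\begin{proof}[Proof of Proposition \ref{step}]
Denote the members of the marking by $N_v$, and identify each with $N$. In this proof, $C$ denotes constants that depend on $n$ and $\Lambda$ but not on $m$.

\textbf{Step 1: Shrink a Whitehead torus inside each $N_v$.} Fix a metric $\gamma$ on $N$ that is the flat one near $\partial N$ and is a product of $\Sigma$ with an interval near $\partial w(N)$. Let $g'=m^2g$ outside the $N_v$, and let $g'=m^2\gamma$ on $N_v\setminus w(N_v)$. Continue into $w(N_v)$ with a warped product $ds^2+f(s)^2g_\Sigma$, where $|f'|\leq1$ and $f$ decreases from $m$ to $1$ over an interval of length $\lesssim m$. Finish with a product $\Sigma\times[0,3]$ and a cap $K_v$ bounded by $\Sigma\times\{0\}$. Here all product structures are chosen to agree with the structure $D\times T$ on $w(N_v)$.

For $m\geq m_0$ the metric $g'$ is uniformly bounded. Each $N_v$ has $g'$-volume $\lesssim m^n$, and the distance from $\Sigma\times[0,3]$ to $\partial N_v$ is comparable to $m$. Let $\phi'$ be $\kappa$ on each $N_v$ and the identity elsewhere. Then $\phi'\colon(M,g')\to(M,g)$ is $C/m$-Lipschitz, is constant on each $w(N_v)$, and is homotopic to the identity with tracks inside the $N_v$. Unit $g$-balls have $g'$-volume at most $Cm^n$.

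\textbf{Step 2: Run tubes from the caps through $\Omega$.} Distances in this step are measured in $g'$ unless stated otherwise. Fix $b_0\in\Sigma$, and let $\B_\e\subset\Sigma$ be the closed $\e$-ball about it.

\smallskip
\noindent\ti{Claim.} For a uniform $\e>0$ there are embeddings $\tau_v\colon\B_\e\times[0,\ell_v]\to M$, with disjoint images and $1\leq\ell_v\leq Cm^n$, such that:
\begin{itemize}
\item $\tau_v(b,s)=(b,s)\in\Sigma\times[0,3]\subset N_v$ for $s\leq1$, and $\tau_v$ meets the caps only where $s=0$;
\item $\tau_v$ and its inverse have uniformly bounded first and second derivatives;
\item the image of $\tau_v$ is within $g$-distance $C$ of $N_v$;
\item each point of $\Omega$ is within uniform distance of one of the images.
\end{itemize}

\smallskip
To prove this, let $M'$ be the complement of all the sets $K_v\cup(\Sigma\times[0,2))$, and call the points $o_v=(b_0,2)\in N_v$ \ti{roots}. Every point of $\Omega\cap M'$ is joined to a root by a path in $M'$ of length at most $C_1m$, with $C_1=C_1(n,\Lambda)$. Let $\Omega'$ be the set of all points of $M'$ with this property. Fix a small uniform $\eta$ and a maximal $\eta$-separated subset of $\Omega'$ that contains the roots. Join two of its points if their distance is at most $3\eta$. This graph has uniformly bounded degree, and each vertex is at most $Cm$ edges from a root.

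Connect each vertex that is not a root to a neighbor that is closer, in the graph, to the set of roots. We obtain a spanning forest with one tree for each root. The tree of $o_v$ is within distance $Cm$ of $o_v$. By the properties of $\phi'$, it is within $g$-distance $C$ of $N_v$, so it has at most $Cm^n$ vertices. For large $m$, no other tree comes within distance $1$ of $\Sigma\times[0,3]\subset N_v$.

A walk around the tree of $o_v$ gives a sequence of vertices $x_0=o_v,x_1,x_2,\ldots$ in which each vertex of the tree occurs at least once and a uniformly bounded number of times. We replace these walks by disjoint broken arcs. First draw all the segments $\{b_0\}\times[0,2]$. Then treat the trees one at a time, starting with $y_0=o_v$. Given $y_i$, choose $y_{i+1}\in B(x_{i+1},\eta)$ and draw the straight segment to it in a chart centered at $y_i$. We require that
\begin{enumerate}
\item $y_{i+1}$ is at distance at least $c_1$ from all earlier segments;
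\item the new segment makes an angle of at least $c_1$ with every chord of the preceding segment that starts at $y_i$;
\item the new segment is at distance at least $c_2$ from all other earlier segments.
\end{enumerate}
Only a uniform number of earlier segments are relevant, and they have bounded length and curvature in the chart. So (1) and (2) exclude a set of points $y_{i+1}$ of measure $\lesssim c_1$. The segments in (3) are at distance at least $c_1$ from $y_i$, by the previous step or, if $i=0$, by the previous paragraph. The $c_2$-neighborhood of each is covered by $\lesssim1/c_2$ balls of radius $2c_2$, so it subtends a solid angle $\lesssim c_2^{n-2}c_1^{1-n}$ at $y_i$. Since $n\geq3$, the choice is possible for small uniform constants $c_2\ll c_1\ll\eta$.

Round off the corners at a scale much smaller than $c_2$. The result is a family of smooth arcs of uniformly bounded curvature, such that two points at small distance lie on a common subarc of comparable length. Transport an orthonormal normal frame along each arc. Over a short subarc, define a tube by adding to the arc, in a chart, linear combinations of the frame vectors at one of its points. Consecutive tubes agree on the arc and are $C^1$-close, so we can join them with cut-off functions. For a small uniform $\e$, the inverse function theorem and the separation of the arcs show that the resulting maps $\tau_v$ are disjoint embeddings with the stated bounds. Each point of $\Omega'$, and each point outside $M'$, is within uniform distance of an arc. This proves the claim.

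\textbf{Step 3: Insert necks and fold them along the tubes.} Change the metric on the set $K_v$ so that it becomes isometric to $N(\ell_v+3)$, using a diffeomorphism that preserves the factor $T$ and the boundary collar. Call the new metric $g''$. Extend $\tau_v$ into the neck by $\tau_v(b,s)=(b,s)$ for $-\ell_v\leq s\leq0$. It is now an embedding of $Z_v=\B_\e\times[-\ell_v,\ell_v]$, with the same uniform bounds.

Apply Lemma \ref{fold}, scaled by $\e/3$, to get $\zeta$ and $\pi$ on $Z_v$. Define $g^+=g''$ outside the sets $\tau_v(Z_v)$. On $Z_v$, interpolate between $\tau_v^*g''$ near the boundary and $\zeta$ in the interior, using a cut-off function in the region where $\zeta$ is Euclidean. Then $g^+$ is uniformly bounded and is uniformly comparable to $\zeta$ on $Z_v$.

In each neck, place unit disks in $S\times[-\ell_v-3,0]$ at heights $-2,-5,-8,\ldots$, on the side of $S$ opposite to $b_0$. Their products with $T$ miss the tubes, and they form the new marking. They are good in $w(N_v)$, which gives (i).

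Each point of $\Omega$ is within uniform $g''$-distance of some $\tau_v(Z_v)$. The same holds for $g^+$, because the two metrics agree along a path until it first meets a tube. By Lemma \ref{fold}(a), each point of $\tau_v(Z_v)$ is within uniform $g^+$-distance of $\partial\B_\e\times[-\ell_v,0]$. This set lies in the neck and is within uniform distance of the new marking. So (ii) holds.

The metric $g^+$ differs from $g'$ only on the disjoint sets $U_v=K_v\cup\tau_v(Z_v)$. Each has $g^+$-volume $\lesssim\ell_v\leq Cm^n$, and at most $C$ of them meet a given unit $g$-ball. This gives (iv).

\textbf{Step 4: Construct $\phi$.} Fix a Lipschitz retraction $\beta\colon\Sigma\to\B_\e$. Define $\psi_v\colon U_v\to\B_\e\times[0,\ell_v]$ to be $\pi\circ\tau_v^{-1}$ on $\tau_v(Z_v)$ and
$$\psi_v(\sigma,s)=(\beta(\sigma),\min\{|s|,\ell_v\})$$
on the rest of the neck. Extend it over the cap at the end of the neck by a fixed Lipschitz map into the convex set $\B_\e\times\{\ell_v\}$. These definitions match, and $\psi_v$ increases $g^+$-lengths by at most a uniform factor. Put
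$$\phi=\phi'\circ\tau_v\circ\psi_v\ \text{ on } U_v,\qquad \phi=\phi'\ \text{ elsewhere}.$$
On the part of $\partial U_v$ that lies on the tube, $\tau_v\circ\psi_v$ is the identity. On the remaining part, which lies in $\partial K_v$, both formulas give the constant value of $\phi'$ on $K_v$. So $\phi$ is continuous, and it is $C/m$-Lipschitz from $g^+$ to $g$.

Finally, define $\psi_v'\colon U_v\to\B_\e\times[0,\ell_v]$ to be $\tau_v^{-1}$ on $\tau_v(\B_\e\times[0,\ell_v])$, and on $K_v$ to be any extension of $(\beta,0)$ with values in $\B_\e\times\{0\}$. Then $\phi'=\phi'\circ\tau_v\circ\psi_v'$ on $U_v$, and $\psi_v'=\psi_v$ on $\partial U_v$. The straight-line homotopy from $\psi_v$ to $\psi'_v$ gives a homotopy from $\phi$ to $\phi'$. Its tracks lie in the sets $\phi'(U_v)$, which have $g$-diameter at most $C$. This proves (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nocubes}}]
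Fix a metric on $\R^n$ that is Euclidean outside a compact set and contains an isometric copy of $N(1)$. Lengthening the neck gives metrics $h_\ell$, containing $N(\ell)$, that are uniformly bounded independently of $\ell$. For $\ell\geq3$, mark $N(\ell)$ along its neck as in Step 3. Choose a uniform $\Lambda\geq\Lambda_0$ such that all $h_\ell$ are $\Lambda$-bounded and these markings are $\Lambda$-dense in $N(\ell)$. Let $A\geq1$ be the constant $C$ of Proposition \ref{step} for this $\Lambda$, and fix $\ell=8A+4$. Then $N(\ell)$ contains a ball of radius $4A+1$.

Let $m$ be large. Starting from a $2$-bounded metric on $M=\Sp^n$, we build a sequence $(g_k,\phi_k)$ in stages $j=1,2,\ldots$.

Stage $j$ has two parts. In the first part all $\phi_k$ are the identity. Join the current metric to a metric that is flat on some open set, by a finite chain of metrics in which neighbors are $2$-bi-Lipschitz. Multiply the current metric repeatedly by $m^2$, until the same rescaling makes every member of the chain $2$-bounded. Then move along the chain, multiplying by $m^2$ at each move. Keep rescaling until the metric is at least $jg_0$ and contains a sufficiently large Euclidean ball. Rescale once more and replace that ball by a ball in $(\R^n,h_\ell)$. In all of these steps, $g_{k+1}$ is uniformly bi-Lipschitz to $m^2g_k$. We arrive at an index $k=k(j)$ and a solid torus $V\subset\Sp^n$ that is isometric to $N(\ell)$ in $g_k$. In the second part we apply Proposition \ref{step} $j$ times, with $\Omega=V$.

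This sequence is admissible with $a=m/C_2$, where $C_2$ is uniform. By Lemma \ref{cover}, each unit $g_k$-ball is covered by $C_3m^n$ unit $g_{k+1}$-balls, with $C_3$ uniform. The metric $d$ of Lemma \ref{limit} is therefore linearly locally contractible and has Assouad dimension at most
$$\frac{\log(C_3m^n)}{\log(m/C_2)}.$$
We fix $m$ so large that this is less than $Q$.

Consider stage $j$, and let $k=k(j)$ and $r=a^{-k}$. By \eqref{lower}, $V$ contains a $d$-ball $B(x,r)$. We claim that
\begin{equation}\label{thin}
\sep(u)\lesssim a^{-j}r\quad\text{for all continuous } u\colon[0,1]^n\to B(x,r).
\end{equation}
Write $I=[0,1]^n$ and suppose that $\omega=\sep(u)>0$. Define $f\colon M\to\R^n$ by $f_i(y)=\dist(y,u(F_i))$, and let $p=(\omega/2,\ldots,\omega/2)$. The compact set $Y=f^{-1}(p)$ is at distance at least $\omega/2$ from $u(\partial I)$. Since $f_i\circ u=0$ on $F_i$ and $f_i\circ u\geq\omega$ on $F_i'$, the map $f\circ u$ has degree one at $p$. Hence $u$ represents a non-zero class in $H_n(M,M\setminus Y)$. Such a class has non-zero image in $H_n(M,M\setminus\{y\})$ for some $y\in Y$ \cite[Lemma 3.27]{Hat}. That is, $u$ has non-zero degree at $y$. In particular, $y\in V$.

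A path of $g_{k+j}$-length at most $\Lambda$ joins $y$ to a member $V'$ of the last marking, and $V'$ is good in $V$. By \eqref{upper}, the union of the path and $V'$ has $d$-diameter $\lesssim a^{-k-j}$. Suppose that this union misses $u(\partial I)$. Then $u$ has non-zero degree at each $z\in V'$. But $V\setminus V'$ is aspherical and $n-1\geq2$, so $u|_{\partial I}$ extends to a map $u'\colon I\to V\setminus V'$. As $V$ is aspherical, $u$ is homotopic to $u'$ relative to $\partial I$, and its degree at $z$ is zero. This contradiction shows that the union meets $u(\partial I)$, which gives \eqref{thin}. Since $j$ is arbitrary, $d$ does not admit fat $n$-cubes.

A complete, connected space of Assouad dimension less than $Q$ is quasisymmetric to an Ahlfors $Q$-regular space \cite[Theorem 14.16]{Hei}. Quasisymmetric maps control ratios of diameters of nested sets \cite[Proposition 10.8]{Hei}. Among compact connected spaces, they therefore preserve both linear local contractibility and the existence of fat cubes. The theorem follows.
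\end{proof}

\section{Fat cubes in Assouad dimension $n$}\label{secB}

In this section $X$ is as in Theorem \ref{cubes}, and constants may depend on $X$. Let $\nu(x,r,s)$ be the largest size of an $s$-separated subset of $B(x,r)$. By \eqref{content},
\begin{equation}\label{packing}
\nu(x,r,s)\gtrsim(r/s)^n\qquad(0<s\leq r\leq\diam X).
\end{equation}
We first find smaller balls in which the opposite inequality holds.

\begin{lemma}\label{subball}
For each $K\geq4$ there is $\theta_K>0$ such that every ball $B(x,r)$, $r\leq\diam X$, contains a ball $B(y,\rho)$ with $\theta_Kr\leq\rho\leq r$ and $\nu(y,\rho,\rho/K)\leq(8K)^n$.
\end{lemma}

\begin{proof}
Put $\rho_i=(r/2)(4K)^{-i}$, and suppose that the inequality fails for all balls $B(y,\rho_i)\subset B(x,r)$ with $i<t$. Starting from $x$, give each point $y$ of generation $i$ more than $(8K)^n$ successors in $B(y,\rho_i)$ that are $4\rho_{i+1}$-separated. All descendants of $y$ lie within $16\rho_i/15$ of it. So generation $t$ is $\rho_t$-separated and lies in $B(x,r)$. For every $\e>0$, the hypothesis on the Assouad dimension then gives $(8K)^{nt}\leq C_\e(4K)^{(n+\e)t}$. If $(4K)^\e<2^n$, this bounds $t$ independently of $x$ and $r$.
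\end{proof}

We use two results on rectifiability. Bate \cite[Theorem 1.1]{Bat} proved that if a purely $n$-unrectifiable subset $S$ of a complete metric space has finite $\Ha_n$-measure and positive lower density almost everywhere, then each bounded Lipschitz map to a Euclidean space is a uniform limit of Lipschitz maps $f'$ with $\Ha_n(f'(S))=0$. B.~Kirchheim \cite[Lemma 4]{Kir} proved that an $n$-rectifiable set of positive measure contains a bi-Lipschitz image of a subset of $\R^n$ of positive measure.

\begin{proof}[\textbf{Proof of Theorem \ref{cubes}}]
Suppose that $X$ does not admit fat $n$-cubes. For each integer $K\geq4$, Lemma \ref{subball} then gives a ball $B(y_K,\rho_K)$ with $\nu(y_K,\rho_K,\rho_K/K)\leq(8K)^n$ in which every cube has $\sep(u)<\rho_K/K$. Let $X_K=(X,d/\rho_K)$, and let $Y_K=\cl{B}(y_K,1/2)\subset X_K$. By Gromov's compactness theorem, after passing to a subsequence we may embed all $Y_K$ in one compact metric space so that $Y_K\to Y$ in the Hausdorff metric and $y_K\to y$. Let $S=Y\cap B(y,1/2)$.

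Let $4/K\leq s\leq1/2$. The balls of radius $s/4$ about the points of an $s$-separated subset of $Y_K$ lie in $B(y_K,1)$ and are at least $1/K$ apart. Applying \eqref{packing} in each of them shows that there are $\lesssim s^{-n}$ such points. Hence $\Ha_n(Y)<\infty$. Any open cover of a Hausdorff limit of compact sets eventually covers those sets, so \eqref{content} passes to the limit. Thus $S$ has positive lower density everywhere.

We claim that $S$ is not purely $n$-unrectifiable. Theorem \ref{semmes} gives uniformly Lipschitz maps $f_K\colon X_K\to\Sp^n\subset\R^{n+1}$ of non-zero degree that equal a fixed point $e$ outside $B(y_K,1/4)$. Extend $f_K|_{Y_K}$ to the ambient compact space with a common Lipschitz constant, and pass to a uniformly convergent subsequence. If the claim fails, Bate's theorem gives a Lipschitz map $f'$ with $\Ha_n(f'(S))=0$ and $|f'-f_K|<1/5$ on $Y_K$ for large $K$. The image of $Y\cap\cl{B}(y,1/3)$ under $f'/|f'|$ is a compact null set, so it misses a point $q\in\Sp^n$ with $|q+e|<1/10$. For large $K$, the image of $\cl{B}(y_K,1/3)\subset Y_K$ also misses $q$. Interpolate linearly between $f'$ on $B(y_K,1/4)$ and $e$ outside $B(y_K,1/3)$, and normalize. We get a map $X_K\to\Sp^n$ that is homotopic to $f_K$ and omits $q$, which is impossible.

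So there is an $L$-bi-Lipschitz map $h\colon E\to S$, where $E\subset\R^n$ has positive measure. Let $\delta>0$ be small. By the Lebesgue density theorem, there is a cube $I$, of arbitrarily small side $t$, all of whose points are within $\delta t$ of $E$. Triangulate $I$ with mesh at most $\delta t$. For large $K$, send each vertex to a point of $Y_K$ within $\delta t$ of $h(p)$, where $p\in E$ is within $\delta t$ of that vertex. The vertices of each simplex go to a set of diameter $\lesssim L\delta t$. Using linear local contractibility on one skeleton at a time, extend this to a continuous map $u\colon I\to X_K$ that sends each simplex to a set of diameter $\lesssim L\delta t$. If $\delta$ and $t$ are small, then $u(I)\subset B(y_K,1)$ and $\sep(u)\geq t/(2L)$. For large $K$ this contradicts $\sep(u)<1/K$.
\end{proof}

\begin{remark}
Kinneberg's theorem gives fat squares in every dimension, and Theorem \ref{nocubes} rules out fat cubes of the top dimension. We do not know whether doubling, linearly locally contractible $n$-manifolds must admit fat $k$-cubes for $3\leq k<n$.
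\end{remark}

\section{Spheres without Lipschitz or quasisymmetric disks}\label{secC}

Let $N_i=w^i(N)$. The following count is in the spirit of \cite{FS}. We include a proof that applies to continuous maps in all dimensions.

\begin{lemma}\label{sheets}
Let $f\colon D\to P$ be continuous, and suppose that $f|_{\partial D}$ is a non-contractible loop in $P\setminus N$. If $1\leq i<j$, then at least $8^i$ components of $f^{-1}(\inter N_i)$ meet $f^{-1}(N_j)$.
\end{lemma}

\begin{proof}
Finitely many components meet the compact set $f^{-1}(N_j)$. In each of them, choose a compact connected neighborhood of its intersection with $f^{-1}(N_j)$. Any map close to $f$ sends these neighborhoods into $\inter N_i$ and sends the rest of $D$ outside $N_j$. So a small perturbation does not increase the count.

Let $N=W_0\supset W_1\supset\cdots$ be the solid tori obtained by applying the factors $w_1,\ldots,w_{n-2}$ of $w$ one at a time, so that $N_i=W_{3(n-2)i}$. We may assume that $f$ is smooth and transverse to the finitely many $\partial W_t$ involved. Call a circle in $f^{-1}(\partial W_t)$ \ti{essential} if its image is non-contractible in $\partial W_t$. A \ti{$t$-sheet} is a component of $f^{-1}(W_t)$ whose outer boundary circle is essential and whose other boundary circles are not. Filling the holes of a $t$-sheet with disks in $\partial W_t$ gives a disk in $W_t$ whose boundary is a non-zero power of the meridian. Since each later torus $W_{t'}$ is good in $W_t$, the image of the sheet meets $W_{t'}$.

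We show that each $t$-sheet contains two $(t+1)$-sheets. The same argument, applied to $f$ itself, gives two $1$-sheets. Let $E=W_t\setminus\inter W_{t+1}$, which is the product of the Whitehead link exterior with $n-3$ circles. Cut the filled disk along the preimage of $\partial W_{t+1}$. The outermost piece is mapped to $E$. If none of its inner boundary circles were essential, a non-zero power of the meridian would be contractible in $E$. If exactly one were essential, that power would be freely homotopic in $E$ into $\partial W_{t+1}$, contrary to \eqref{noannulus}. So two essential circles bound disjoint disks. In each of these disks choose an innermost essential circle, possibly the boundary. The piece just inside it cannot be mapped to $E$, because $\partial W_{t+1}$ is $\pi_1$-injective in $E$. So that piece is a $(t+1)$-sheet.

By induction, $f^{-1}(N_i)$ contains at least $2^{3(n-2)i}\geq8^i$ sheets, and each of them meets $f^{-1}(N_j)$.
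\end{proof}

Next we show that countably many local copies of $P$ suffice to detect every disk. A \ti{screen} is a pair $(G,O)$, where $G=(G_1,G_2)\colon\Sp^n\to\R^2\times\R^{n-2}$ is smooth, $O\subset\Sp^n$ is open, and $G$ is a local diffeomorphism at each point of $\cl{O}$. A map $f\colon D\to\Sp^n$ \ti{crosses} the screen if $G_1\circ f|_{\partial D}$ avoids $0$ and has non-zero winding number about it, and if
$$f(D)\cap G_1^{-1}(0)\subset O.$$

\begin{lemma}\label{screens}
There is a countable family of screens with the following property. Every continuous map $f\colon D\to\Sp^n$ that is injective on $\partial D$ and has nowhere dense image crosses one of them.
\end{lemma}

\begin{proof}
Crossing a given screen is an open condition in the separable metric space of maps $D\to\Sp^n$. By the Lindel\"of property, it is enough to find a screen for a given $f$.

Extend $(f|_{\partial D})^{-1}$ to a map $\Sp^n\to\R^2$, and approximate it by a smooth map $G_1$. Near a regular value, $G_1$ is a trivial bundle. Since $f(D)$ is closed and nowhere dense, we may subtract a small constant from $G_1$ so that $0$ is a regular value and no component of $L=G_1^{-1}(0)$ lies in $f(D)$. Remove from each component of $L$ a point outside $f(D)$, and call the result $L'$.

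The manifold $L'$ has trivial normal bundle in $\Sp^n$, so it is stably parallelizable. It has the homotopy type of a complex of dimension less than $n-2=\dim L'$, so it is parallelizable. By a theorem of M.~Hirsch \cite{Hir}, a parallelizable manifold without closed components immerses in the Euclidean space of the same dimension. Choose a smooth map $G_2\colon\Sp^n\to\R^{n-2}$ that agrees with such an immersion on a neighborhood of $L\cap f(D)$ in $L'$. Then $G$ is a local diffeomorphism along $L\cap f(D)$, and a small neighborhood $O$ of this set completes the screen.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nodisks}}]
Let $h$ be the pull-back by $w$ of the flat metric on $N$. Fix a metric $\gamma$ on $N$ such that $\gamma=4h$ near $\partial N$, $w^*\gamma=h$, and $\kappa\colon(N,\gamma)\to(N,h)$ is $1/2$-Lipschitz. To get the last property from the first two, multiply by a function that is $1$ near $\partial N$ and on $w(N)$ and is large elsewhere.

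\textbf{Step 1: Construct the metric.} We build an admissible sequence on $\Sp^n$ with $a=2$, starting from a $2$-bounded metric. To \ti{wait} means to set $g_{k+1}=4g_k$ and $\phi_k=\id$. List the screens of Lemma \ref{screens} so that each occurs infinitely often, and treat them in this order. For the current screen $(G,O)$, let $K=\cl{O}\cap G_1^{-1}(0)$. This is a compact set of measure zero. The work is divided into rounds, numbered $t=1,2,\ldots$ throughout the whole construction. Round $t$ begins with the choice of a neighborhood $U_t$ of $K$ whose volume in the current metric is at most $2^{-t}$.

In an \ti{adjusting round}, we are given a metric $g'$ near $K$ with $g\leq g'\leq2g$, where $g$ is the current metric. With a cut-off function, form a metric $g''$ such that $g\leq g''\leq2g$, $g''=g'$ near $K$, and $g''=g$ outside $U_t$. Wait $J$ times, and take $4^{J+1}g''$ as the next metric, with $\phi_k=\id$. Here $J$ is so large that this metric is $2$-bounded.

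Near $K$, a large multiple of the pull-back of the Euclidean metric by $G$ dominates the current metric. Interpolating linearly between the two, finitely many adjusting rounds make the metric near $K$ equal to the pull-back of the Euclidean metric by $\lambda G$, for some $\lambda>0$. Waiting doubles $\lambda$.

We then perform one \ti{Whitehead round}. Let $\Psi\colon\Sp^n\to P$ be $\lambda G$ followed by the covering map $\R^n\to P$. Call the components of $\Psi^{-1}(N_1)$ that meet $\cl{O}$ \ti{rings}. Since $w$ is null-homotopic, the preimage of $N_1$ in $\R^n$ consists of disjoint translates of one compact set; this is a periodic version of Blankinship's necklace. Also, $G$ maps a neighborhood of each point of $\cl{O}$ diffeomorphically onto a ball of fixed radius. So for large $\lambda$, the map $\Psi$ sends each ring diffeomorphically onto $N_1$, the rings lie in $U_t$, and $\Psi$ is a local isometry on their unit neighborhoods. Wait until this holds, $\lambda\geq t$, and the metric is at least $tg_0$. Denote the index reached by $k+1$ and the number of rings by $p$. Put
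$$i=3k+p,\qquad j=2i.$$

For a ring $V$, let $V_s=V\cap\Psi^{-1}(N_s)$. Then $V=V_1$ is isometric to $(N,h)$ in the metric $g_{k+1}$. Suppose that each $V_s$ is a copy of $(N,h)$ in $g_{k+s}$. Define $g_{k+s+1}=\gamma$ and $\phi_{k+s}=\kappa$ on these copies, and $g_{k+s+1}=4g_{k+s}$ and $\phi_{k+s}=\id$ elsewhere. Then each $V_{s+1}$ is a copy of $(N,h)$ in $g_{k+s+1}$. The round ends at the index $k+j$.

Near the rings, each of these metrics is locally an enlargement of one of finitely many fixed models. So the whole sequence is admissible, with uniform $\Lambda$ and $A$. Let $d$ be the linearly locally contractible metric given by Lemma \ref{limit}.

\textbf{Step 2: Verify Ahlfors regularity.} Let $\mu_l=2^{-nl}\Vol_l$. Waiting does not change this measure, and round $t$ changes it only inside $U_t$. An adjusting round multiplies its density by at most $2^{n/2}$. In a Whitehead round, $V_s$ has $\mu_{k+s}$-measure comparable to $2^{-n(k+s)}$. During the rest of the round, the measure changes only inside the sets $V_s$, and the measure of each stays at most
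$$\sum_{s'\geq s}2^{-n(k+s')}\big(\Vol(N,\gamma)+\Vol(N,h)\big)\lesssim2^{-n(k+s)}.$$
Thus round $t$ increases the measure of $U_t$ by at most a uniform factor. Moreover, $\mu_{l'}(B_l(x,1))\lesssim2^{-nl}$ whenever $l\leq l'$ belong to the same round, since the tori that meet $B_l(x,1)$ and are still to be modified lie in a $g_l$-ball of uniform radius. Each later round $t'$ adds $\lesssim2^{-t'}2^{-nl}$ to the measure of any set, by the choice of $U_{t'}$. Summing over $t'$ gives
$$\Vol_{l'}(B_l(x,1))\lesssim2^{n(l'-l)}\qquad\text{for all } l'\geq l.$$
By Lemma \ref{cover}, $d$ is doubling and $\Ha_n(B(x,r))\leq Cr^n$. The reverse inequality is \eqref{content}. So $d$ is Ahlfors $n$-regular.

\textbf{Step 3: Exclude disks.} Consider a ring $V$ from a late Whitehead round. By \eqref{upper},
\begin{equation}\label{small}
\diam V_j\lesssim2^{-k-j}.
\end{equation}
On $V_i\setminus V_{i+1}$ we have $g_{k+i+1+s}=4^s\gamma$ for $0\leq s<j-i$. For a uniform $s$, every path across this region has length at least $4A+1$ in that metric. By \eqref{lower},
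\begin{equation}\label{far}
\dist(V_j,\Sp^n\setminus\inter V_i)\gtrsim2^{-k-i}.
\end{equation}

Let $f\colon D\to(\Sp^n,d)$ be either a topological embedding, or a Lipschitz map that is injective on $\partial D$. Its image is nowhere dense: by invariance of domain in the first case, and because it is $\Ha_n$-null in the second. So $f$ crosses one of our screens. Consider the Whitehead rounds for this screen, along which $\lambda$ and $k$ tend to infinity. In all late ones, $\Psi\circ f$ satisfies the hypothesis of Lemma \ref{sheets}, and $f(D)\cap\{|G_1|\leq1/\lambda\}\subset O$. The second fact shows that $f(D)\cap\Psi^{-1}(N_1)$ is contained in the rings. Hence at least $8^i$ components of $\bigcup_Vf^{-1}(\inter V_i)$ meet $\bigcup_Vf^{-1}(V_j)$.

Suppose that $f$ is an embedding. Since $8^i>p$, two of these components belong to the same ring. So there are two points in $f(D)\cap V_j$ such that every continuum joining them in $f(D)$ leaves $\inter V_i$. By \eqref{small} and \eqref{far}, the ratio of the diameter of such a continuum to the distance between the points is $\gtrsim2^{j-i}=2^i$. This is unbounded, which proves (i).

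Suppose that $f$ is $L$-Lipschitz, with $L\geq1$. By \eqref{far}, each of the $8^i$ components contains the intersection of $D$ with a disk centered in $D$ of radius $\gtrsim2^{-k-i}/L$. Comparing areas gives $8^i\lesssim L^24^{k+i}$, that is, $2^i\lesssim L^24^k$. Since $i\geq3k$, this fails for large $k$, which proves (ii).
\end{proof}

\end{document}
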